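\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ds}{\mathbf{D}_{\mathrm{s}}}
\newcommand{\Dp}{\mathbf{D}_{\mathrm{p}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\op}{o_P(1)}
\newcommand{\Op}{O_P(1)}

\title{A short proof of relative compactness for It\^o integrals\\ on the $M_1$ Skorokhod space}
\author{Claude}
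\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wunderlich's theorem on the $M_1$ relative compactness of It\^o integrals and the form of their limit points. It rests on an elementary mean value estimate over short time intervals. The argument only needs the limiting integrand not to reverse its sign at jumps of the integrator, which confirms a conjecture of Wunderlich. In dimension $d\ge2$, the integrals must in general carry the product $M_1$ topology: we give a counterexample for the strong topology, and a sharp condition under which the theorem holds there as well.
\end{abstract}

\section{Introduction}

We study the weak limit points of the It\^o integrals
\[
 Z^n:=\int_0^\bullet H^n_{s-}\diff X^n_s
\]
when $(H^n,X^n)\Rightarrow(H^0,X^0)$, each factor carrying Skorokhod's $M_1$ topology. Here $X^n$ is a semimartingale and $H^n$ an adapted c\`adl\`ag process, both with values in $\R^d$, on a filtered probability space $(\Omega^n,\mathcal F^n,\F^n,\Pro^n)$. Products and integrals are taken coordinatewise, and all filtrations are augmented to satisfy the usual conditions. We write $\Ds$ for the space of c\`adl\`ag paths $[0,\infty)\to\R^d$ with the standard (strong) $M_1$ topology, and $\Dp$ for the same space with the product of the $d$ scalar $M_1$ topologies \cite[Ch.~12]{whitt}. Both spaces are Polish, and they coincide for $d=1$.

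Wunderlich \cite[Thm.~2.3]{W} gave conditions under which $\{Z^n\}$ has a convergent subsequence, whose limit is the expected It\^o integral plus a randomly weighted sum of products of jumps. Our purpose is to prove this directly from textbook facts.

\subsection{Classical approaches to limits of It\^o integrals}

Limit theorems for $Z^n$ require uniform control of the integrators, such as the UT condition of Jakubowski, M\'emin \& Pag\`es \cite{JMP} or the condition of Kurtz \& Protter \cite{KP}. As in \cite{SW,W}, we assume throughout that there are \emph{good decompositions} $X^n=M^n+A^n$. This means that $M^n$ is a local martingale, $A^n$ is an adapted finite variation process started at zero, and, for all $t,c>0$,
\begin{equation}\label{GD}\tag{GD}
 \lim_{R\to\infty}\limsup_{n\to\infty}\Pro^n\bigl(\TV_{[0,t]}(A^n)>R\bigr)=0,
 \qquad
 \limsup_{n\to\infty}\E^n\bigl|\Delta M^n_{t\wedge\tau^n_c}\bigr|<\infty,
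\end{equation}
where $\tau^n_c:=\inf\{s>0:\sup_{r\le s}|M^n_r|\ge c\}$.

Under such control, $Z^n\Rightarrow\int H^0_-\diff X^0$ if the pairs $(H^n,X^n)$ converge in $J_1$ as $\R^{2d}$-valued processes \cite{JMP,KP}. Jakubowski \cite{J} and S{\o}jmark \& Wunderlich \cite{SW} reach the same limit in weaker topologies, provided that large increments of $H^n$ do not immediately precede large increments of $X^n$. Without this proviso, a correction can appear at common jumps of $H^0$ and $X^0$. Kurtz \& Protter \cite[pp.~1051--1054]{KP} described it in the $J_1$ setting.

\subsection{The existing proof in the $M_1$ setting}

To our knowledge, the only proof of the $M_1$ result is the original one in \cite{W}. It cuts the large moves out of $H^n$ by means of stopping times depending on a threshold and a grid, and treats the corrected integrand with the convergence theorem of \cite{SW}. The pieces cut out are approximated by monotone paths, and the weights are built by three successive extractions of subsequences. This requires continuity results for the stopping times. Finally, a condition on the jumps allows the two parts of the integral to be added in $M_1$.

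\subsection{Overview of the results and the proof}

We keep the geometric observation of \cite[Lem.~3.7]{W} that $X^n$ is nearly monotone on short intervals, and turn it into a statement about $Z^n$ itself. Uniformly over all short intervals $[s,t]$,
\begin{equation}\label{eq:idea}
 Z^n_t-Z^n_s\approx\theta\,(X^n_t-X^n_s)\qquad\text{for some $\theta$ between $H^n_s$ and $H^n_t$.}
\end{equation}
This gives tightness. It also shows that, for any limit point $(H,X,Z)$, the jump $\Delta Z_t$ lies between $H_{t-}\Delta X_t$ and $H_t\Delta X_t$. The weights can therefore be read off from the limit, and need not be constructed. A truncated Riemann sum then shows that there is no other correction. We extract a single subsequence, never pass to the limit in a stopping time, and use no weak convergence theorem for stochastic integrals.

Since the integral is not split in two, the weaker sign condition conjectured in \cite{W} is enough (Theorem~\ref{thm:main}). The two companion results of \cite{W} take a few further lines each (Proposition~\ref{prop:full} and Theorem~\ref{thm:J1}).

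\section{Relative compactness in $M_1$}

\subsection{The $M_1$--$M_1$ case}

We begin with a vector version of \cite[Ex.~2.1]{W}, which shows what has to be assumed. By a \emph{ray} we mean a set $\{\lambda v:\lambda\ge0\}$ with $v\in\R^d$.

\begin{example}\label{ex}
For $a,b,c\in\R^d$ and $n\ge4$, let
\[
 H^n=a\ind_{[0,1-2/n)}+b\ind_{[1-2/n,\infty)},\qquad
 X^n=c\ind_{[1-3/n,\infty)}+c\ind_{[1-1/n,\infty)}.
\]
Both sequences converge in $\Ds$, and \eqref{GD} holds with $M^n=0$. The integral $Z^n$ jumps from $0$ to $ac$ at time $1-3/n$, and on to $ac+bc$ at time $1-1/n$. Its only possible limit is $(ac+bc)\ind_{[1,\infty)}$. A subsequence converges in $\Ds$ if and only if $ac$ lies on the segment from $0$ to $ac+bc$, that is, if and only if $ac$ and $bc$ lie on a common ray. This fails in each of the following cases:
\begin{enumerate}
 \item[(i)] $d=1$, $a=c=1$ and $b=-1$;
 \item[(ii)] $d=2$, $a=c=(1,1)$ and $b=(1,2)$.
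\end{enumerate}
\end{example}

This suggests two conditions on the limit. Each is required to hold almost surely, for all $t>0$ at once:\footnote{This is also how Condition R1 of \cite{W} has to be read. A null set depending on $t$ would not exclude Example~\ref{ex}(i) shifted by a uniformly distributed time.}
\begin{gather}
 H^0_{t-}\,H^0_t\,(\Delta X^0_t)^2\ge0\quad\text{in every coordinate},\label{Sign}\tag{Sign}\\
 H^0_{t-}\Delta X^0_t\ \text{ and }\ H^0_t\Delta X^0_t\ \text{ lie on a common ray}.\label{Ray}\tag{Ray}
\end{gather}
They are equivalent for $d=1$. Condition R1 of \cite{W} asks that $H^0_{t-}\Delta H^0_t\,|\Delta X^0_t|\ge0$ in every coordinate. The conjecture in \cite[Sec.~2.1]{W} also admits jumps with $|\Delta H^0_t|\le|H^0_{t-}|$ in that coordinate. Both imply \eqref{Sign}, because $H^0_{t-}H^0_t=(H^0_{t-})^2+H^0_{t-}\Delta H^0_t$.

To identify the limits, we assume that
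\begin{equation}\label{R2}\tag{R2}
 \sum_{t\le T}|\Delta H^0_t\Delta X^0_t|<\infty\quad\text{almost surely, for every $T>0$.}
\end{equation}
Condition R2 of \cite{W} says that the part of this sum with $|\Delta H^0_t|\le a$ tends to zero in probability as $a\downarrow0$. The two formulations are equivalent, since only finitely many jumps on $[0,T]$ exceed $a$.

\begin{theorem}\label{thm:main}
Let $\D$ be either $\Ds$ or $\Dp$. Suppose that $(H^n,X^n)\Rightarrow(H^0,X^0)$ on $\D\times\D$, and that \eqref{GD}, \eqref{Sign} and \eqref{R2} hold. Then every subsequence has a further subsequence along which
\begin{equation}\label{eq:conv}
 (H^n,X^n,Z^n)\Rightarrow(H,X,Z)\qquad\text{on }\ \D\times\D\times\Dp .
\end{equation}
For every such limit, $(H,X)$ has the law of $(H^0,X^0)$, the process $X$ is a semimartingale in the filtration $\F$ generated by $(H,X,Z)$, and
\begin{equation}\label{eq:limit}
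 Z=\int_0^\bullet H_{s-}\diff X_s+\sum_{s\le\bullet}\xi_s\,\Delta H_s\,\Delta X_s
\end{equation}
for an $\F$-optional process $\xi$ with values in $[0,1]^d$. If $\D=\Ds$ and \eqref{Ray} holds, then \eqref{eq:conv} holds on $\Ds^3$.
\end{theorem}

In \cite[Thm.~2.3]{W}, the sum is indexed by stopping times $\sigma$ which enumerate the jumps of $H$. The weights there are our $\xi_\sigma$. The processes $\xi_\sigma\ind_{[\sigma,\infty)}$ are $\F$-adapted, so $X$ is also a semimartingale in the filtration they generate together with $(H,X)$, and in that of $(H,X)$ alone; see (F3) below.

Thus Theorem~\ref{thm:main} contains every assertion of \cite[Thm.~2.3]{W}, subject to one necessary correction. For $d\ge2$, the topology on the integrals in that theorem must be the product topology, although \cite{W} works with the strong one. Indeed, Example~\ref{ex}(ii) satisfies \eqref{GD}, R1 and R2, and no subsequence of its integrals converges in $\Ds$. The same obstruction, a jump traversed along a bent path, is known for differential equations \cite{CFKM}.

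Next, let $\hat w^n_\delta$ be the supremum of $|X^n_t-X^n_s|\wedge|H^n_{u-}-H^n_{t-}|$, evaluated in each coordinate separately, over all coordinates and all $0\le s<t<u\le(s+\delta)\wedge T$. The following is \cite[Prop.~2.4]{W} under \eqref{Sign}, which is the other half of the conjecture.

\begin{proposition}\label{prop:full}
In Theorem~\ref{thm:main}, suppose also that $\lim_{\delta\downarrow0}\limsup_n\Pro^n(\hat w^n_\delta>\eta)=0$ for all $\eta,T>0$. Then one can take all weights equal to one, and \eqref{eq:conv} holds along the full sequence.
\end{proposition}

\subsection{The $M_1$--$J_1$ case}

We also recover \cite[Thm.~2.5]{W}, in which no sign condition is needed.

\begin{theorem}\label{thm:J1}
Suppose that $(H^n,X^n)\Rightarrow(H^0,X^0)$ holds with the $J_1$ topology on the second factor. Then Theorem~\ref{thm:main} and Proposition~\ref{prop:full} hold without \eqref{Sign}, and in \eqref{eq:conv} the pair $(X^n,Z^n)$ may be given the $J_1$ topology of $\R^{2d}$-valued paths.
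\end{theorem}

\section{Proofs}

Fix a time $T>0$ at which $(H^0,X^0)$ is almost surely continuous; this excludes only countably many values. We use the maximum norm on $\R^d$ and write $[a,b]$ for the line segment between $a,b\in\R^d$. For a path $x$, put $x_{0-}:=x_0$, $x_{s,t}:=x_t-x_s$ and $\|x\|:=\sup_{t\le T}|x_t|$. Set
\[
 w(x,\delta):=\sup\bigl\{\dist(x_t,[x_s,x_u]):0\le s\le t\le u\le T,\ u-s<\delta\bigr\},
\]
and let $v(x,\delta)$ be the larger of the oscillations of $x$ on $[0,\delta)$ and on $(T-\delta,T]$. By right-continuity, such suprema may be taken over any countable dense set of times containing $T$, so they are measurable. We abbreviate $\int_0^\bullet K\diff X$ to $K\cdot X$.

Random variables $V^{n,\delta}$ are said to be $\op$ if $\limsup_{\delta\downarrow0}\limsup_n\Pro^n(|V^{n,\delta}|>\eta)$ vanishes for every $\eta>0$, and $\Op$ if it tends to zero as $\eta\to\infty$. Clearly $\Op\,\op=\op$.

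Apart from Davis' inequality and the general theory of weak convergence, we use three standard facts.

\begin{enumerate}
\item[(F1)] Let $x^n\to x$ in $\Ds$, and let $s_n\le t_n\le u_n$ all tend to $r$. Along a subsequence, $x^n_{s_n},x^n_{t_n},x^n_{u_n}$ converge to points $x_{r-}+\lambda_j\Delta x_r$ with $0\le\lambda_1\le\lambda_2\le\lambda_3\le1$. (Take uniformly convergent parametric representations of the completed graphs \cite[Thm.~12.5.1]{whitt}, and let the three parameters converge.) In particular, $x^n_r\to x_r$ if $\Delta x_r=0$.

\item[(F2)] If $U^n\Rightarrow U$ on $\Ds$ and $\Delta U_T=0$ almost surely, then
\[
 \|U^n\|=\Op,\qquad v(U^n,\delta)=\op,\qquad w(U^n,\delta)=\op.
\]
Conversely, these three properties, for all $T$ outside a countable set, imply tightness in $\Ds$ \cite[Thm.~12.12.3 and Sec.~12.9]{whitt}.

\item[(F3)] A real adapted c\`adl\`ag process $X$ is a semimartingale if and only if, for every $t$, the sums $\sum_{i=1}^pk_iX_{s_{i-1},s_i}$ with deterministic $0\le s_0<\dots<s_p\le t$ and $\mathcal F_{s_{i-1}}$-measurable $|k_i|\le1$ form a set bounded in probability (Bichteler--Dellacherie, \cite[Thm.~VIII.80]{DM}). Hence $X$ stays a semimartingale in any smaller filtration to which it is adapted. For a semimartingale $X$ and an adapted c\`adl\`ag $H$, the left-point Riemann sums over deterministic partitions of $[0,T]$ converge in probability to $(H_-\cdot X)_T$ as the mesh vanishes \cite[Prop.~I.4.44]{JS}.
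\end{enumerate}

In Sections \ref{sec:mv} and \ref{sec:tight} we assume that $(H^n,X^n)\Rightarrow(H^0,X^0)$ on $\Ds^2$. If the convergence is only on $\Dp^2$, the results still apply to each coordinate.

\subsection{A mean value estimate}\label{sec:mv}

The first lemma is the known fact that \eqref{GD} implies UT (see \cite{SW}). We include its proof.

\begin{lemma}\label{lem:UT}
Let $\beta(R):=\limsup_n\sup_K\Pro^n(\|K\cdot X^n\|>R)$, where $K$ ranges over the $\F^n$-predictable processes with $|K|\le1$. Then $\beta(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We may take $d=1$. With $\tau:=T\wedge\tau^n_c$, two applications of Davis' inequality give
\[
 \E^n\sup_{t\le\tau}|(K\cdot M^n)_t|\le C\,\E^n\sup_{t\le\tau}|M^n_t-M^n_0|\le C\bigl(2c+\E^n|\Delta M^n_\tau|\bigr)
\]
for a universal constant $C$. Therefore
\[
 \Pro^n(\|K\cdot X^n\|>2R)\le\Pro^n\bigl(\TV_{[0,T]}(A^n)>R\bigr)+\Pro^n(\|M^n\|\ge c)+\frac CR\bigl(2c+\E^n|\Delta M^n_\tau|\bigr).
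\]
Let $n$, then $R$, then $c$ tend to infinity, using $\|M^n\|\le\|X^n\|+\TV_{[0,T]}(A^n)=\Op$. For $d>1$, the same estimates hold for each coordinate of $K\cdot X^n$, with the same $\tau$.
\end{proof}

The proof only uses convergence on $\Dp^2$, and it is the only place where \eqref{GD} enters. Next, we sample $H^n$ at successive exit times, a classical device in this subject (compare \cite{KP,J,SW}).

\begin{lemma}\label{lem:step}
There are adapted c\`adl\`ag step processes $G=G^{n,\delta}$, with $\|G\|\le\|H^n\|$ and with $N=N^{n,\delta}$ intervals of constancy in $[0,T]$, such that $W:=G_-\cdot X^n$ satisfies
\[
 \|H^n-G\|=\op,\qquad\|Z^n-W\|=\op,\qquad N^2w(X^n,\delta)=\op.
\]
\end{lemma}

\begin{proof}
Fix $\gamma>0$. In each coordinate separately, put $\sigma_0:=0$,
\[
 \sigma_{j+1}:=\inf\{t>\sigma_j:|H^n_t-H^n_{\sigma_j}|>\gamma\},\qquad G:=H^n_{\sigma_j}\ \text{ on }[\sigma_j,\sigma_{j+1}).
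\]
Then $|H^n-G|\le\gamma$, and so $\limsup_n\Pro^n(\|Z^n-W\|>\eta)\le\beta(\eta/\gamma)$.

Successive values $H^n_{\sigma_j}$ differ by at least $\gamma$. If $w(H^n,\rho)<\gamma$, they are therefore monotone within any subinterval of $[0,T]$ shorter than $\rho$, and such an interval contains at most $1+2\|H^n\|/\gamma$ of the $\sigma_j$. On this event,
\[
 N\le d\,(1+T/\rho)(1+2\|H^n\|/\gamma).
\]
Taking $\rho$ small and using (F2), we get $N=\Op$. Hence $N^2w(X^n,\delta)=\op$ for each fixed $\gamma$. This remains true if $\gamma=\gamma(\delta)$ tends to zero slowly enough as $\delta\downarrow0$, and then the other two claims hold as well.
\end{proof}

For step integrands, \eqref{eq:idea} is a deterministic statement.

\begin{lemma}\label{lem:det}
Let $0\le s<t\le T$ with $t-s<\delta$. Let $x$ be c\`adl\`ag, and let $g$ be a c\`adl\`ag step function with at most $N$ steps on $[s,t)$. Then some convex combination $\theta$ of the values of $g$ on $[s,t)$ satisfies
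\[
 \Bigl|\int_s^tg_{r-}\diff x_r-\theta\,x_{s,t}\Bigr|\le N^2\,w(x,\delta)\sup_{[s,t)}|g|.
\]
\end{lemma}

\begin{proof}
Write $w=w(x,\delta)$ and $g=c_j$ on $[r_{j-1},r_j)$, where $s=r_0<\dots<r_p=t$ and $p\le N$. Put $y_0:=x_s$, and let $y_j$ be a point of $[y_{j-1},x_t]$ nearest to $x_{r_j}$. Since $x_{r_j}$ is within $w$ of $[x_{r_{j-1}},x_t]$, induction gives $|x_{r_j}-y_j|\le jw$. The points $y_j$ move monotonically along $[x_s,x_t]$ and end at $y_p=x_t$. Hence $y_j-y_{j-1}=\lambda_jx_{s,t}$ with scalars $\lambda_j\ge0$ summing to one. For $\theta:=\sum_j\lambda_jc_j$, the error is
\[
 \Bigl|\sum_{j=1}^pc_j\bigl((x_{r_j}-y_j)-(x_{r_{j-1}}-y_{j-1})\bigr)\Bigr|
 \le\max_j|c_j|\sum_{j=1}^p(2j-1)w=p^2w\max_j|c_j|.\qedhere
\]
\end{proof}

For paths $h,x,z$, we measure the error in \eqref{eq:idea} by
\[
 e_\delta(h,x,z):=\sup\Bigl\{\min_{\theta\in[h_s,h_t]}|z_{s,t}-\theta\,x_{s,t}|:0\le s\le t\le T,\ t-s<\delta\Bigr\}.
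\]

\begin{proposition}\label{prop:mv}
We have $e^n_\delta:=e_\delta(H^n,X^n,Z^n)=\op$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:det} to $G$ and $X^n$. The values of $G$ on $[s,t)$ lie within $\|H^n-G\|+w(H^n,\delta)$ of the segment $[H^n_s,H^n_t]$, and so do their convex combinations. Thus
\[
 e^n_\delta\le2\|Z^n-W\|+N^2w(X^n,\delta)\|H^n\|+2\|X^n\|\bigl(\|H^n-G\|+w(H^n,\delta)\bigr).
\]
Each term is $\op$ by Lemma~\ref{lem:step} and (F2).
\end{proof}

\subsection{Tightness of the integrals}\label{sec:tight}

\begin{proposition}\label{prop:tight}
Under \eqref{Ray}, the sequence $\{Z^n\}$ is tight in $\Ds$.
\end{proposition}

\begin{proof}
We check the three properties in (F2). By the definition of $e^n_\delta$,
\begin{equation}\label{eq:incr}
 |Z^n_{s,t}|\le\|H^n\|\,|X^n_{s,t}|+e^n_\delta\qquad\text{for }0\le s\le t\le T,\ t-s<\delta.
\end{equation}
Hence $v(Z^n,\delta)=\op$. Also $\|Z^n\|\le(1+T/\delta)(2\|H^n\|\|X^n\|+e^n_\delta)$, and fixing $\delta$ so that $\limsup_n\Pro^n(e^n_\delta>1)$ is as small as we please shows that $\|Z^n\|=\Op$.

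Since $\dist(z_t,[z_s,z_u])=\dist(0,[-z_{s,t},z_{t,u}])$, we have $w(Z^n,\delta)\le e^n_\delta+q_\delta(H^n,X^n)$, where
\[
 q_\delta(h,x):=\sup\ \dist\bigl(0,[-a\,x_{s,t},\,b\,x_{t,u}]\bigr).
\]
Here $s,t,u$ range as in the definition of $w$, while $a\in[h_s,h_t]$ and $b\in[h_t,h_u]$. By Skorokhod's representation theorem and Fatou's lemma, it remains to show that $\lim_{\delta\downarrow0}\limsup_nq_\delta(h^n,x^n)=0$ whenever $(h^n,x^n)\to(h,x)$ in $\Ds^2$ and $(h,x)$ satisfies \eqref{Ray}.

Suppose not. Along a subsequence, there are times $s_n\le t_n\le u_n$ with a common limit $r$, and corresponding points $a_n,b_n$, for which the distance stays bounded away from zero. By (F1), we may assume that
\[
 a_n\to a,\qquad b_n\to b,\qquad x^n_{s_n,t_n}\to\lambda\Delta x_r,\qquad x^n_{t_n,u_n}\to\mu\Delta x_r,
\]
with $a,b\in[h_{r-},h_r]$ and $\lambda,\mu\ge0$. A ray containing $h_{r-}\Delta x_r$ and $h_r\Delta x_r$ also contains $\lambda a\Delta x_r$ and $\mu b\Delta x_r$. Therefore $0\in[-\lambda a\Delta x_r,\mu b\Delta x_r]$, a contradiction.
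\end{proof}

\subsection{Identifying the limit points}\label{sec:ident}

Suppose that $Y^n:=(H^n,X^n,Z^n)\Rightarrow Y:=(H,X,Z)$ on $\Dp^3$ along a subsequence, and let $\F$ be the filtration generated by $Y$. The set $\mathcal C$ of times $t$ with $\Delta Y_t=0$ almost surely contains $0$ and has countable complement. By (F1), the finite-dimensional distributions of $Y^n$ converge along $\mathcal C$; in particular, $Z_0=0$. We take $T\in\mathcal C$.

The next three statements can be checked one coordinate at a time. In their proofs, $H^n,X^n,Z^n,H,X,Z$ denote a fixed coordinate, while $Y^n$, $Y$ and $\F$ keep their meaning. The first statement goes back to \cite{JMP}.

\begin{lemma}\label{lem:semi}
The process $X$ is an $\F$-semimartingale.
\end{lemma}

\begin{proof}
As $T$ is arbitrarily large, it suffices to prove $\Pro(|J|>R)\le\beta(R)$ for every sum $J=\sum_ik_iX_{s_{i-1},s_i}$ as in (F3) with $s_p<T$. Suppose first that all $s_i\in\mathcal C$, and that each $k_i$ is a continuous $[-1,1]$-valued function of finitely many $Y_r$ with $r\in\mathcal C\cap[0,s_{i-1}]$. The same function of $Y^n$ is $\mathcal F^n_{s_{i-1}}$-measurable, so the bound follows from the portmanteau theorem.

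The bound is preserved under convergence in probability, and every $J$ is a limit of such sums. Indeed, $X$ is right-continuous, so we may move each $s_i$ slightly to the right, to some $s_i'\in\mathcal C$. Then $k_i$ is measurable for $\sigma(Y_r:r\in\mathcal C,\,r\le s'_{i-1})$ up to null sets, and can be approximated in probability by continuous functions as above.
\end{proof}

\begin{lemma}\label{lem:jumps}
There is an $\F$-optional process $\xi$ with values in $[0,1]^d$ such that, almost surely,
\[
 \Delta Z_t-H_{t-}\Delta X_t=\xi_t\,\Delta H_t\,\Delta X_t\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
The variable $e_\delta(H,X,Z)$ is a supremum of countably many continuous functions of $(Y_s,Y_t)$ with $s,t\in\mathcal C$. Applying the portmanteau theorem to finite maxima gives
\[
 \Pro\bigl(e_\delta(H,X,Z)>\eta\bigr)\le\limsup_n\Pro^n(e^n_\delta>\eta).
\]
By Proposition~\ref{prop:mv} and monotonicity in $\delta$, we have $e_\delta(H,X,Z)\to0$ almost surely. Letting $s\uparrow t$ in its definition shows that $\Delta Z_t\in[H_{t-}\Delta X_t,H_t\Delta X_t]$ for all $t\le T$, and hence for all $t$. Now put $\xi_t:=(\Delta Z_t-H_{t-}\Delta X_t)/(\Delta H_t\Delta X_t)$ if the denominator is nonzero, and $\xi_t:=0$ otherwise.
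\end{proof}

It remains to rule out a further, continuous correction.

\begin{proposition}\label{prop:ident}
Under \eqref{R2}, the representation \eqref{eq:limit} holds with this $\xi$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and a continuous $\phi:\R\to[0,1]$ with $\phi(a)=0$ for $|a|\le\varepsilon$ and $\phi(a)=1$ for $|a|\ge2\varepsilon$. For each $\delta$, choose a partition $0=t_0<\dots<t_m=T$ in $\mathcal C$ with mesh less than $\delta$. Write $\Delta_ix:=x_{t_{i-1},t_i}$, and define
\[
 F_\delta(h,x,z):=\Bigl|\sum_i\bigl(1-\phi(\Delta_ih)\bigr)\bigl(\Delta_iz-h_{t_{i-1}}\Delta_ix\bigr)\Bigr|-3\varepsilon\sum_i\phi(\Delta_ih)\,|\Delta_ix|.
\]
This is a continuous function of the values of $(h,x,z)$ at the partition points.

\smallskip\noindent\emph{Step 1: the limit processes.}
For a given path and small $\delta$, we have $\phi(\Delta_iH)=0$ unless $(t_{i-1},t_i]$ contains one of the finitely many times $t$ with $|\Delta H_t|\ge\varepsilon/2$. For the cell containing such a $t$, we have $(Y_{t_{i-1}},Y_{t_i})\to(Y_{t-},Y_t)$ as $\delta\downarrow0$. Therefore
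\begin{equation}\label{eq:count}
 \sum_i\phi(\Delta_iH)\longrightarrow\sum_{t\le T}\phi(\Delta H_t)<\infty\qquad\text{almost surely}.
\end{equation}
In the same way, using (F3) and Lemma~\ref{lem:jumps}, $F_\delta(H,X,Z)$ converges in probability to
\[
 \Phi_\varepsilon:=\Bigl|Z_T-(H_-\cdot X)_T-\sum_{t\le T}\phi(\Delta H_t)\,\xi_t\Delta H_t\Delta X_t\Bigr|-3\varepsilon\sum_{t\le T}\phi(\Delta H_t)\,|\Delta X_t|.
\]

\smallskip\noindent\emph{Step 2: the approximating processes.}
Put $\phi_i:=\phi(\Delta_iH^n)$ and $L:=\sum_i\phi_i$. Then $L=\Op$, by finite-dimensional convergence and \eqref{eq:count}. Take $G,N,W$ from Lemma~\ref{lem:step}, and define
\[
 K_t:=(-3\varepsilon)\vee\bigl((G_t-H^n_{t_{i-1}})\wedge3\varepsilon\bigr)\ \text{ for }t\in[t_{i-1},t_i),
 \qquad I_i:=\int_{t_{i-1}}^{t_i}K_{t-}\diff X^n_t,
\]
with $K_t:=0$ for $t\ge T$. The process $K$ is adapted, is bounded by $3\varepsilon$, and has at most $N$ steps in each cell. By Lemma~\ref{lem:det},
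\begin{equation}\label{eq:cell}
 |I_i|\le3\varepsilon\bigl(|\Delta_iX^n|+N^2w(X^n,\delta)\bigr)\qquad\text{for every }i.
\end{equation}
Consider the event $\{\|H^n-G\|+w(H^n,\delta)\le\varepsilon\}$; the indicator of its complement is $\op$. On this event, no truncation occurs in cells with $\phi_i<1$, because $|\Delta_iH^n|<2\varepsilon$ there. Consequently
\[
 \sum_i(1-\phi_i)\bigl(\Delta_iW-H^n_{t_{i-1}}\Delta_iX^n\bigr)=\sum_i(1-\phi_i)I_i=(K_-\cdot X^n)_T-\sum_i\phi_iI_i.
\]
Replacing $W$ by $Z^n$ changes the left side by at most $(1+2L)\|Z^n-W\|$, since $\sum_i\Delta_i(Z^n-W)$ telescopes. Together with \eqref{eq:cell}, this gives, on the same event,
\begin{equation}\label{eq:F}
 F_\delta(H^n,X^n,Z^n)\le\|K_-\cdot X^n\|+3\varepsilon LN^2w(X^n,\delta)+(1+2L)\|Z^n-W\|.
\end{equation}
The last two terms are $\op$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\eta>0$. By the portmanteau theorem, Step 1 and \eqref{eq:F},
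\[
 \Pro(\Phi_\varepsilon>2\eta)\le\limsup_{\delta\downarrow0}\limsup_n\Pro^n\bigl(F_\delta(H^n,X^n,Z^n)>2\eta\bigr)\le\beta\Bigl(\frac{\eta}{3\varepsilon}\Bigr).
\]
Now let $\varepsilon\downarrow0$. The right side tends to zero by Lemma~\ref{lem:UT}. Moreover, $\phi(a)\to1$ for $a\ne0$, and $\varepsilon\phi(a)\le\varepsilon\wedge|a|$. By \eqref{R2} and dominated convergence, almost surely
\[
 \Phi_\varepsilon\longrightarrow\Bigl|Z_T-(H_-\cdot X)_T-\sum_{t\le T}\xi_t\Delta H_t\Delta X_t\Bigr|,
\]
so this limit vanishes almost surely. Since $\mathcal C$ is dense and both sides of \eqref{eq:limit} are c\`adl\`ag, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Under \eqref{Sign}, each coordinate satisfies \eqref{Ray}, so each coordinate of $Z^n$ is tight by Proposition~\ref{prop:tight}. Hence $(H^n,X^n,Z^n)$ is tight in $\D\times\D\times\Dp$. If $\D=\Ds$ and \eqref{Ray} holds, the same proposition gives tightness in $\Ds^3$. Prokhorov's theorem yields the convergent subsequences. Lemmas \ref{lem:semi} and \ref{lem:jumps} and Proposition~\ref{prop:ident} give the stated properties of their limits.\qed

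\subsection{Proof of Proposition \ref{prop:full}}

We work in one coordinate. In the proof of Lemma~\ref{lem:step}, let $\gamma(\delta)\to0$ so slowly that also $N\hat w^n_\delta=\op$. Let $s<t\le T$ with $t-s<\delta$, and write $G=c_j$ on $[r_{j-1},r_j)$, where $s=r_0<\dots<r_p=t$ and $p\le N$. Then
\[
 W_{s,t}-H^n_{t-}X^n_{s,t}=\sum_{j\le p}(c_j-H^n_{r_j-})X^n_{r_{j-1},r_j}+\sum_{j<p}(H^n_{r_j-}-H^n_{t-})X^n_{r_{j-1},r_j}.
\]
As $|c_j-H^n_{r_j-}|\le\gamma$, Lemma~\ref{lem:det} bounds the first sum in absolute value by $\gamma(2\|X^n\|+N^2w(X^n,\delta))$. The second is bounded by $2N\hat w^n_\delta(\|H^n\|\vee\|X^n\|)$. Hence $Z^n_{s,t}-H^n_{t-}X^n_{s,t}=\op$, uniformly in $s$ and $t$. For $t<T$, approaching $t$ from the right replaces $H^n_{t-}$ by $H^n_t$.

The proof of Lemma~\ref{lem:jumps} now gives $\Delta Z_t=H_t\Delta X_t$, so all weights can be taken equal to one. By \eqref{eq:limit} and (F3), the law of $(H,X,Z)$ is then determined by that of $(H^0,X^0)$, and the full sequence converges.\qed

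\subsection{Proof of Theorem \ref{thm:J1}}

Criterion (F2) holds for $J_1$ if $\dist(x_t,[x_s,x_u])$ is replaced by $|x_{s,t}|\wedge|x_{t,u}|$ in the definition of $w$ \cite[Thm.~12.4 and Sec.~13]{B}. Put $U^n:=(X^n,Z^n)$. Applying \eqref{eq:incr} in each coordinate gives $\|U^n\|=\Op$ as before, and
\[
 |U^n_{s,t}|\le(1\vee\|H^n\|)\,|X^n_{s,t}|+\op,\qquad\text{uniformly over }0\le s\le t\le T,\ t-s<\delta.
\]
Thus $U^n$ inherits the $J_1$ criterion from $X^n$ and is tight in $J_1$. Neither \eqref{eq:incr}, nor Section~\ref{sec:ident}, nor the proof of Proposition~\ref{prop:full} uses \eqref{Sign}, so the remaining assertions follow as above.\qed

\begin{thebibliography}{99}

\bibitem{B} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{CFKM} I.~Chevyrev, P.~K.~Friz, A.~Korepanov and I.~Melbourne, Superdiffusive limits for deterministic fast-slow dynamical systems, \emph{Probab. Theory Related Fields} \textbf{178} (2020), 735--770.

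\bibitem{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B: Theory of Martingales}, North-Holland, 1982.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{J} A.~Jakubowski, Convergence in various topologies for stochastic integrals driven by semimartingales, \emph{Ann. Probab.} \textbf{24} (1996), 2141--2153.

\bibitem{JMP} A.~Jakubowski, J.~M\'emin and G.~Pag\`es, Convergence en loi des suites d'int\'egrales stochastiques sur l'espace $\mathbb D^1$ de Skorokhod, \emph{Probab. Theory Related Fields} \textbf{81} (1989), 111--137.

\bibitem{KP} T.~G.~Kurtz and P.~Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} \textbf{19} (1991), 1035--1070.

\bibitem{SW} A.~S{\o}jmark and F.~Wunderlich, Weak convergence of stochastic integrals on Skorokhod space in Skorokhod's $J_1$ and $M_1$ topologies, arXiv:2309.12197.

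\bibitem{whitt} W.~Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\bibitem{W} F.~Wunderlich, Relative compactness of It\^o integrals on the $M_1$ Skorokhod space with identification of limits, arXiv:2508.21624.

\end{thebibliography}

\end{document}
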